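\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}

\begin{document}

\title{Squarefree initial ideals and the canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $R=K[x_1,\ldots,x_n]$ be a polynomial ring over an algebraically closed field of characteristic $0$, let $I\subset R$ be a graded ideal, and let $<$ be a term order. Passing from $I$ to $\ini(I)$ can only raise the Hilbert functions of the local cohomology modules \cite{Sb}. Herzog and Sbarra \cite{HS} asked when they stay the same. For the reverse lexicographic generic initial ideal they showed that this happens exactly when $R/I$ is sequentially Cohen-Macaulay. For arbitrary coordinates and term orders the principal result is the theorem of Conca and Varbaro \cite{CV}, conjectured by Herzog: the Hilbert functions stay the same whenever $\ini(I)$ is squarefree. One therefore wants to know which varieties have equations with a squarefree initial ideal.

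Constantinescu, De Negri and Varbaro \cite{CDV} conjectured that if such a variety is smooth, then $R/I$ is Cohen-Macaulay with negative $a$-invariant. Ramkumar \cite[Theorem 1.7]{Ra} has recently proved this by Hodge theory. For the abstract variety $X$ the conclusion amounts to $H^i(X,\cO_X)=0$ for $i>0$, since any sufficiently ample embedding of a smooth variety with this vanishing has both properties. It says nothing about Enriques surfaces, Godeaux surfaces or fake projective planes.

We show that there is a stronger obstruction, which is birational and needs no hypothesis on the singularities. Our main result (Theorem \ref{main}) says that if a prime ideal $P$ has a squarefree initial ideal, and $\Spec R/P$ dominates a smooth projective variety $Y$, then no nef line bundle on $Y$ has a nonzero map to $\Omega^p_Y$ for $p\geq 1$. The trivial bundle gives back the vanishing above. The canonical bundle shows that $K_Y$ is never nef if $\dim Y>0$. In dimension two the obstruction is the only one, and we obtain a complete classification (Theorem \ref{surfaces}):
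\begin{quote}
{\em A smooth projective surface has an embedding whose ideal has a squarefree initial ideal if and only if it is rational.}
\end{quote}
In higher dimension the natural guess is that a squarefree initial ideal forces rational connectedness. We prove this for uniruled threefolds, and in all dimensions when no ridge of the initial complex lies in three facets. We do not prove it in general.

In Section 1 we attach a valuation to each facet of the initial complex, and describe the degeneration along a ridge. In Section 2 we bound the poles of differential forms along a ridge, using Lipman's results on rational surface singularities. Section 3 contains the main theorem. Its proof compares the orders of a form at the different facets, a device borrowed from the weight functions of Kontsevich--Soibelman and Musta\c t\u a--Nicaise \cite{MN}. Section 4 treats surfaces. There the degenerations are built from the classical degeneration to the cone over an ample curve, and pass through the face ring of a simplicial poset in the sense of Stanley \cite{St}.

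\section{Squarefree degenerations}

In Sections 1--3, $P\subset R$ is a prime ideal, not necessarily graded, and $\ini(P)$ is the Stanley-Reisner ideal of a simplicial complex $\Delta$. We put $A=R/P$, assume that $r=\dim A\geq 1$, and write $L$ for the fraction field of $A$.

Call $w\in\ZZ^n_{>0}$ {\em admissible} if, in each element of the reduced Gr\"obner basis of $P$, the leading term is the only term of highest $w$-degree. The admissible weights are the integer points of a nonempty open cone. For such a weight let
\[
\xi_j=t^{w_j}x_j,\qquad \cA=K[t,\xi_1,\ldots,\xi_n]\subset A[t,t^{-1}].
\]
This is a domain of dimension $r+1$, graded by the exponent of $t$. By \cite[Theorem 15.17]{Ei}, $\cA/t\cA$ is the Stanley-Reisner ring $K[\Delta]$ in the variables $\xi_j$. Hence all facets of $\Delta$ have $r$ elements. A face with $r-1$ elements is called a {\em ridge}.

A facet $F$ determines a minimal prime $\pp_F$ of $t\cA$. Since $K[\Delta]$ is reduced, $\cA_{\pp_F}$ is a discrete valuation ring with parameter $t$. Its residue field is $K(\xi_F)=K(\xi_j: j\in F)$. Let $v_F$ be its valuation on $L(t)$. For $f\neq 0$ let $\ini_F(f)$ be the residue of $t^{-v_F(f)}f$. If $f\in L$, then $\ini_F(f)$ is homogeneous of $w$-degree $-v_F(f)$.

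\begin{Lemma}
\label{generic}
Let $S$ be a finite set of nonzero elements of $L$. There is an admissible weight such that, for every facet $F$ and every $f\in S$,
\[
\ini_F(f)=c\,\xi^b\qquad\text{with $c\in K^*$ and $b\in\ZZ^F$},
\]
and such that $b=0$ whenever $v_F(f)=0$.
\end{Lemma}

\begin{proof}
Start with any admissible weight $w^0$. Let $g\in A$ be the numerator or the denominator of an element of $S$, and let $F$ be a facet. Invert the $\xi_j$ with $j\in F$. Then $t$ becomes a prime element of $\cA$, and the quotient by it is the Laurent polynomial ring in these variables. So $t^{-v_F(g)}g$ lies in the localization, and it is congruent modulo $t$ to a nonzero Laurent polynomial. Clearing denominators and setting $t=1$, we get an equation
\[
x^ag=q+q'\qquad\text{in } A.
\]
Here $x^a$ is a monomial and $q\neq 0$ is a $w^0$-homogeneous polynomial, both in the variables of $F$. All terms of $q'\in R$ have smaller $w^0$-degree than $q$.

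Now take $w=Mw^0+w^1$, with $w^1\in\ZZ^n$ general and $M\gg0$. This weight is admissible. In each of the finitely many polynomials $q+q'$ there is a unique term of highest $w$-degree, and it is a term of $q$. Thus, with respect to $w$, each $\ini_F(g)$ is a scalar multiple of a Laurent monomial, and so is each $\ini_F(f)$.

The exponents $b$ which can arise lie in a finite set independent of $w^1$ and $M$. We may therefore also arrange that $w\cdot b\neq 0$ for those which are nonzero. Since $v_F(f)=-w\cdot b$, the last assertion follows.
\end{proof}

By a {\em $p$-form} we mean an element of $\Omega^p_{L(t)/K(t)}$. Thus $dt=0$, and $\dlog x_j=\dlog \xi_j$, where $\dlog f=df/f$. The module $\Omega^1_{\cA_{\pp_F}/K[t]}$ is free on the forms $\dlog\xi_j$ with $j\in F$. We write a $p$-form, or an element of a tensor power of the space of $p$-forms, in the induced basis, and define its value under $v_F$ as the least value of its coefficients. If this value is nonnegative, we can reduce the coefficients modulo $\pp_F$. The result is called the {\em restriction to $F$}.

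Let $Y$ be a smooth projective variety with $K(Y)\subset L$. Each $v_F$ has a center on $Y$.

\begin{Corollary}
\label{center}
Fix a finite affine open cover of $Y$. Choose $w$ as in {\em \ref{generic}}, for a set $S$ which contains algebra generators for each chart. Then the center of $v_F$ is a closed point $y_F$. Moreover $v_F(\alpha)\geq p$ for every $p$-form $\alpha$ on $Y$ which is regular at $y_F$.
\end{Corollary}

\begin{proof}
The generators of a chart containing the center have nonnegative value, and by \ref{generic} their residues are constants. So the center is a closed point.

If $z$ is a local parameter at $y_F$, then $z=t^ez'$ with $e\geq 1$ and $z'\in\cA_{\pp_F}$. Hence $dz=t^e\,dz'$ has value at least $1$. The form $\alpha$ is a combination of $p$-fold products of such differentials, with coefficients in $\cO_{Y,y_F}$.
\end{proof}

Next we describe the degeneration along a ridge. Since $A$ need not be normal, we pass to the normalization.

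\begin{Lemma}
\label{axes}
Let $F$ be a facet, let $l\in F$, and put $G=F\setminus\{l\}$ and $\kappa=K(\xi_G)$. The normalization of $\cA$ has a two-dimensional local ring $B$ with
\[
B/tB=\bigl(\kappa[u_1,\ldots,u_k]/(u_iu_j: i\neq j)\bigr)_{(u_1,\ldots,u_k)}.
\]
Here $u_1=\xi_l$, and $u_1,\ldots,u_k$ are some of the variables in the link of $G$. If $F=F_1,\ldots,F_k$ are the corresponding facets, then the localizations of $B$ at the minimal primes of $tB$ are the rings $\cA_{\pp_{F_i}}$.
\end{Lemma}

\begin{proof}
Let $\qq\subset\cA$ be the prime ideal generated by $t$ and the $\xi_j$ with $j\notin G$. The link of $G$ is a finite set of vertices. So $C=\cA_\qq/t\cA_\qq$ has the stated form, with all the variables $u_1,\ldots,u_s$ of the link.

Let $B'$ be the normalization of $\cA_\qq$. It agrees with $\cA_\qq$ at the minimal primes of $t$, and $tB'$ has no embedded primes. Hence $B'/tB'$ is reduced, and it lies between $C$ and the normalization $\widetilde C=\prod_i\kappa[u_i]_{(u_i)}$ of $C$.

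The maximal ideal of $C$ is an ideal of $\widetilde C$, with quotient $\kappa^s$. The intermediate rings therefore correspond to the $\kappa$-subalgebras of $\kappa^s$, that is, to the partitions of $\{1,\ldots,s\}$. Let $B$ be the localization of $B'$ at the maximal ideal given by the block of $\xi_l$.
\end{proof}

\section{Differential forms along a ridge}

In this section $F$, $l$, $G$ and $B$ are as in \ref{axes}. We write $C_1,\ldots,C_k$ for the components of $\Spec B/tB$. The first one is the spectrum of the discrete valuation ring $O=\kappa[u_1]_{(u_1)}$.

\begin{Proposition}
\label{lipman}
{\em (a)} Let $Z\to\Spec B$ be a resolution of singularities. A line bundle on $Z$ which has nonnegative degree on every exceptional curve is generated by its global sections.

{\em (b)} The divisor class group of $B$ is finite.
\end{Proposition}

\begin{proof}
Both statements hold for every two-dimensional normal local ring with a rational singularity, by \cite[Theorem 12.1 and Proposition 17.1]{Li}.

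To see that $B$ is such a ring we use \cite[Theorem 5.1]{Sc}: a variety which contains a Du Bois Cartier divisor with smooth complement has rational singularities. The ring $B$ is the local ring of a normal variety at a point of codimension two. On a small neighbourhood of this point the complement of the divisor $t=0$ is smooth. The divisor itself is there an open subset of the product of a torus with a union of coordinate axes, and so it is Du Bois.
\end{proof}

For each prime $\pp\subset B$ of height one, $B_\pp$ is essentially smooth over $K[t]$. This is clear if $t\in\pp$, and otherwise it holds because the characteristic is $0$. We call a $p$-form {\em regular in codimension one} if it lies in the free module $\Omega^p_{B_\pp/K[t]}$ for all these $\pp$. The same term is used for tensor powers.

Let $\Lambda$ be the free $O$-module with basis $\dlog\xi_j$, $j\in F$.

\begin{Proposition}
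\label{poles}
{\em (a)} If a $p$-form is regular in codimension one, then its restriction to $F$ lies in $\bigwedge^p\Lambda$.

{\em (b)} Suppose that $k\leq 2$. If an element of the $m$-th tensor power of the space of $p$-forms is regular in codimension one, then its restriction to $F$ lies in $(\bigwedge^p\Lambda)^{\otimes m}$.
\end{Proposition}

\begin{proof}
If $k=1$, then $B$ is essentially smooth over $K[t]$. The module $\Omega^1_{B/K[t]}$ is free, and its restriction to $F$ is contained in $\Lambda$. As $B$ is normal, both assertions follow. From now on let $k\geq2$.

(a) Suppose first that $p=r$. Multiplication by $dt$ identifies the $r$-forms which are regular in codimension one with the canonical module $\omega_B$. Since $B$ is Cohen-Macaulay, restriction gives $\omega_B/t\omega_B=\omega_{B/tB}$. An element of $\omega_{B/tB}$ has the shape $\gamma\wedge\bigwedge_{j\in G}\dlog\xi_j$, where $\gamma=(\gamma_1,\ldots,\gamma_k)$ is a dualizing differential on the union of the axes over $\kappa$. This means that $\sum_i\operatorname{Res}(f\gamma_i)=0$ for all $f\in B/tB$. Taking $f=u_1^e$ with $e\geq1$, we see that $\gamma_1$ has at most a simple pole. This is the assertion for $p=r$.

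For general $p$ we use \ref{lipman}(b) to choose $h\in B$ whose divisor is a positive multiple of $C_2$. At the generic point of $C_2$ the element $h$ is a unit times a power of $t$, and at all other primes of height one it is a unit. Because $dt=0$, the form $\dlog h$ is regular in codimension one.

The image of $h$ in $O$ is nonzero and is not a unit. So it is a unit times $u_1^c$ with $c\geq 1$, and the restriction of $\dlog h$ to $F$ is $c\dlog u_1$ plus a form which is regular along $u_1=0$. It follows that the $r$ forms
\begin{equation}
\label{basis}
\dlog h,\qquad \dlog\xi_j\quad (j\in G)
\end{equation}
are regular in codimension one and restrict to a basis of $\Lambda$.

Let $\theta$ be a $p$-form which is regular in codimension one, and expand its restriction in the induced basis of $\bigwedge^p\Lambda$. Each coefficient is read off by multiplying $\theta$ with $r-p$ of the forms (\ref{basis}). By the case $p=r$, all coefficients lie in $O$.

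(b) For $k=2$ the ring $B/tB$ is a node, and a dualizing differential with nonzero residue generates $\omega_{B/tB}$. Hence the exterior product of the forms (\ref{basis}) generates $\omega_B$. These forms are therefore a basis of $\Omega^1_{B_\pp/K[t]}$ for every $\pp$ of height one. In the induced basis, a tensor which is regular in codimension one has its coefficients in $\bigcap_\pp B_\pp=B$. The assertion follows by restriction.
\end{proof}

\section{The main theorem}

We say that $\Spec R/P$ {\em dominates} a variety $Y$ if there is a dominant rational map $\Spec R/P\dashrightarrow Y$, that is, if $K(Y)\subset L$. When $P$ is graded, this applies to every variety birational to $\Proj R/P$.

\begin{Theorem}
\label{main}
Let $P\subset R$ be a prime ideal which has a squarefree initial ideal for some term order. Let $Y$ be a smooth projective variety dominated by $\Spec R/P$. Then
\[
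H^0(Y,\Omega^p_Y\otimes N^{-1})=0
\]
for every nef line bundle $N$ on $Y$ and every $p\geq 1$.
\end{Theorem}

\begin{proof}
Suppose that $\eta\colon N\to\Omega_Y^p$ is a nonzero map. Cover $Y$ by finitely many affine open sets $V$ on which $N$ has a generator $e_V$. In characteristic $0$ the form $\eta(e_V)$ remains nonzero over $L$. For each facet $F$ the $x_j$ with $j\in F$ are a transcendence basis of $L$, so that
\[
\eta(e_V)=\sum_{J\subset F,\ |J|=p}f_{V,F,J}\bigwedge_{j\in J}\dlog x_j
\qquad\text{with } f_{V,F,J}\in L.
\]
These coefficients do not depend on a weight. Choose $w$ as in \ref{generic}, for a set $S$ which contains generators of the charts, all nonzero coefficients $f_{V,F,J}$, and all their ratios.

For a facet $F$, choose a chart $V$ containing the point $y_F$ of \ref{center}, and set
\[
m_F=v_F(\eta(e_V)).
\]
This number does not depend on $V$, because the transition functions are units at $y_F$. By \ref{center} we have $m_F>0$.

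Now fix a facet $F$ for which $m=m_F$ is minimal, and a chart $V$ containing $y_F$. The ratio of two coefficients of value $m$ has constant residue. Hence the restriction of $t^{-m}\eta(e_V)$ to $F$ is
\begin{equation}
\label{leading}
\xi^b\omega,\qquad\text{with } b\in\ZZ^F \text{ and } w\cdot b=-m,
\end{equation}
where $\omega\neq0$ is a $K$-linear combination of the forms $\bigwedge_{j\in J}\dlog\xi_j$. We shall show that $b_l\geq 0$ for all $l\in F$. Since $w$ is positive, this gives $m\leq0$, a contradiction.

Fix $l\in F$, and let $B$ be the ring of \ref{axes}. Choose a resolution $Z\to\Spec B$ on which the rational map to $Y$ becomes a morphism $\phi$. The curve $C_1=\Spec O$ is regular, so it lifts to $Z$. Let $z\in Z$ be the image of its closed point. The generic point of $C_1$ is mapped by $\phi$ to the closed point $y_F$, and hence $\phi(z)=y_F$.

As $N$ is nef, $\phi^*N$ has nonnegative degree on every exceptional curve. By \ref{lipman}(a) there is a global section $\sigma$ of $\phi^*N$ which does not vanish at $z$. Consider the $p$-form
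\[
\theta=t^{-m}(\phi^*\eta)(\sigma).
\]
We claim that it is regular in codimension one. The form $(\phi^*\eta)(\sigma)$ is regular on $Z$, and $Z\to\Spec B$ is an isomorphism over the primes of height one. This settles the primes which do not contain $t$. At the prime belonging to a facet $F_i$, the section $\sigma$ is a regular multiple of a generator of $N$ at $y_{F_i}$. Therefore
\[
v_{F_i}(\theta)\geq m_{F_i}-m\geq 0
\]
by the choice of $F$, and the claim is proved.

Near $z$ the section $\sigma$ is a unit times $\phi^*e_V$. By (\ref{leading}), the restriction of $\theta$ to $F$ is thus $\xi^b\omega$ times a unit of $O$. According to \ref{poles}(a) it lies in $\bigwedge^p\Lambda$. Since $\omega$ has constant coefficients, not all zero, we get $\xi^b\in O$. This means that $b_l\geq0$.
\end{proof}

\begin{Corollary}
\label{nef}
The variety $\Spec R/P$ dominates no smooth projective variety of positive dimension with nef canonical class. The same holds for projective varieties with canonical Gorenstein singularities.
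\end{Corollary}

\begin{proof}
Let $Y'$ be such a variety, and $\pi\colon Y\to Y'$ a resolution. Then $N=\pi^*\omega_{Y'}$ is a nef line bundle with a nonzero map to $\omega_Y$.
\end{proof}

In particular, a smooth projective variety of positive dimension with nef canonical class has no squarefree initial ideal, whatever the embedding, the coordinates and the term order.

\begin{Corollary}
\label{rational}
{\em (a)} Every curve or surface dominated by $\Spec R/P$ is rational.

{\em (b)} Every smooth projective uniruled threefold dominated by $\Spec R/P$ is rationally connected.
\end{Corollary}

\begin{proof}
(a) For curves this is \ref{nef}. By \ref{nef} and the classification of surfaces, a minimal model of a dominated surface is $\PP^2$ or is ruled over a curve. That curve is dominated too, and so it is rational.

(b) The base of the maximal rationally connected fibration has dimension at most two, and it is not uniruled by \cite{GHS}. By (a) it is a point.
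\end{proof}

A homogeneous algebra with straightening law has a squarefree initial ideal, see \cite{CV}. Hence every three-dimensional domain of this kind has a rational fraction field. The Gorenstein case was studied by Hibi and Watanabe \cite{HW}.

Let us also indicate how \ref{main} contains the statement conjectured in \cite{CDV} and proved in \cite{Ra}. Suppose that $P$ is graded and $X=\Proj A$ is smooth of positive dimension. Taking $N=\cO_X$ and using Hodge symmetry, we get $H^i(X,\cO_X)=0$ for $i>0$. So the modules $H^i_\mm(A)$ vanish in degree $0$. They vanish in positive degrees by \cite{CV} and Hochster's formula. For $i<\dim A$ they vanish in negative degrees by Kodaira's theorem. Thus $A$ is Cohen-Macaulay with negative $a$-invariant.

If no ridge lies in three facets, then \ref{poles}(b) lets us use pluricanonical forms as well. This is the case, for instance, when $K[\Delta]$ is Gorenstein. The next result is in the spirit of the work of Hacon and McKernan \cite{HM} on rational connectedness.

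\begin{Theorem}
\label{thin}
Suppose that every ridge of $\Delta$ lies in at most two facets. Then every smooth projective variety dominated by $\Spec R/P$ is rationally connected.
\end{Theorem}

\begin{proof}
Suppose not, and let $Y$ be a smooth projective model of the base of the maximal rationally connected fibration of such a variety. Then $p=\dim Y\geq1$. The variety $Y$ is not uniruled \cite{GHS}, so $K_Y$ is pseudoeffective \cite{BDPP}. By \cite[Corollary 11.2.13]{La} there is a line bundle $H$ such that for every $m\geq1$ there is a nonzero map $\eta_m\colon H^{-1}\to(\Omega^p_Y)^{\otimes m}$.

Choose $w$ as in \ref{center}. The rational map from the normalization of $\Spec A$ to $Y$ is defined in codimension one. Take a nonzero rational section of the pullback of $H^{-1}$, and multiply it by a nonzero element of $A$ which clears its poles in codimension one. Call the result $e$, and put $\theta_m=\eta_m(e)$.

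By \ref{center} there is a constant $c$, independent of $m$, such that $v_F(\theta_m)\geq m-c$ for all facets $F$. Fix $m>c$, and choose $F$ such that $v=v_F(\theta_m)$ is minimal. Then $v>0$, and $t^{-v}\theta_m$ is regular at all primes of height one of the normalization of $\cA$.

Consider the coefficients of the restriction of $t^{-v}\theta_m$ to $F$. They are not all zero, and they are homogeneous of $w$-degree $-v<0$. At the points of $t=0$ where the $\xi_j$ with $j\in F$ are invertible, $\cA$ is smooth over $K[t]$ and the forms $\dlog\xi_j$, $j\in F$, are a basis of its differentials. Hence the coefficients are Laurent polynomials. By \ref{poles}(b) they have no pole along $\xi_l=0$ for any $l\in F$. So they are polynomials, which is impossible in negative degree.
\end{proof}

\section{The case of surfaces}

For surfaces the main theorem has a converse.

\begin{Theorem}
\label{surfaces}
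For a smooth projective surface $X$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ is rational;
\item[(b)] $X$ has a projective embedding whose ideal has a squarefree initial ideal;
\item[(c)] $X$ has a projective embedding whose ideal has an initial ideal generated by squarefree monomials of degree two.
\end{enumerate}
\end{Theorem}

The implication (c)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(a) follows from \ref{rational}. For (a)$\Rightarrow$(c) we need two lemmas. Recall that a morphism $f\colon\PP^1\to X$ is {\em free} if $f^*T_X$ is globally generated, and {\em very free} if $f^*T_X$ is ample.

\begin{Lemma}
\label{curve}
A smooth projective rational surface $X$ contains an irreducible rational curve $D$ which is ample, whose singularities are $g\geq0$ ordinary nodes, and which satisfies $D^2\geq 2g$.
\end{Lemma}

\begin{proof}
Choose a birational morphism from $X$ to $\PP^2$ or to a Hirzebruch surface, and let $E_1,\ldots,E_s$ be the curves it contracts. Let $D_0$ be the preimage of a general smooth rational very ample curve. It is free, and it has positive degree on every irreducible curve other than the $E_i$.

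By \cite[IV.3.9]{Ko} there is a very free rational curve through any finite set of points of $X$. Choose one which meets $D_0$ and all the $E_i$, and let $D_1$ be its class. This class is nef, and $D_1\cdot E_i>0$ for all $i$. By Nakai's criterion $D_0+D_1$ is ample.

Glue the two curves at a common point. A tree of free rational curves can be smoothed \cite[II.7.6]{Ko}. We obtain a morphism $f\colon\PP^1\to X$ of class $D_0+D_1$, which is very free by semicontinuity. After composing $f$ with a map $\PP^1\to\PP^1$ of degree three, its class is still ample and $H^1(\PP^1,f^*T_X(-4))=0$.

Near $f$, the evaluation of morphisms on a subscheme of $\PP^1$ of length at most four is now a smooth map. A zero of $df$ imposes two conditions and depends on one parameter. A triple point imposes four conditions and depends on three parameters. A double point with tangent branches imposes three conditions and depends on two parameters. So a general deformation of $f$ has none of these. It has only finitely many double points, since they impose two conditions and depend on two parameters. Its image $D$ is therefore a nodal curve with normalization $\PP^1$.

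Finally $-K_X\cdot D=\deg f^*T_X\geq6$, and adjunction gives $D^2=2g-2-K_X\cdot D\geq 2g$.
\end{proof}

The second lemma is standard.

\begin{Lemma}
\label{lift}
Let $T$ be a graded $K$-algebra with an increasing, exhaustive and multiplicative filtration by graded subspaces, indexed by $\NN^2$ in the lexicographic order. Suppose that $\gr T$ is generated by finitely many elements of degree one which are homogeneous for the $\NN^2$-grading. Let $J$ be an initial ideal of their ideal of relations. Then lifts of these elements generate $T$, and $J$ is an initial ideal of the ideal of relations of the lifts.
\end{Lemma}

\begin{proof}
Compare monomials first by degree, then by their weight in $\NN^2$, and then by the given term order. The monomials outside $J$ are a basis of $\gr T$. Hence their lifts are a basis of $T$ which is compatible with the filtration.

In $\gr T$, a monomial in $J$ is a combination of smaller basis monomials of the same weight. In $T$ the same equation holds up to basis monomials of smaller weight. So $J$ is contained in the new initial ideal, and equality holds because the monomials outside $J$ are independent in $T$.
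\end{proof}

\begin{proof}[Proof of \ref{surfaces}]
It remains to prove (a)$\Rightarrow$(c). Let $D$ be as in \ref{curve}, let $\delta=D^2$, and set
\[
T=\bigoplus_{e\geq0}H^0(X,\cO_X(eD)),\qquad Q=\bigoplus_{e\geq0}H^0(D,\cO_D(eD)).
\]
Let $s\in T_1$ be the equation of $D$.

We first describe $Q$. On the normalization $\PP^1$ of $D$ choose $\delta$ distinct points $p_1,\ldots,p_\delta$ which include the $2g$ points above the nodes. Partition $\{1,\ldots,\delta\}$ into classes $\alpha$, of size one or two, according to the images of these points in $D$.

The pullback of $\cO_D(D)$ is $\cO_{\PP^1}(\delta)$. Let $x$ be a section of it which vanishes at all the $p_j$. Let $u_j$ be a section which vanishes at all $p_i$ with $i\neq j$, but not at $p_j$. The function $u_j/x$ has a simple pole at $p_j$ and no other pole. By partial fractions, the elements
\[
x^e,\qquad x^{e-h}u_j^h\quad(1\leq j\leq\delta,\ 1\leq h\leq e)
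\]
are a basis of $H^0(\PP^1,\cO(e\delta))$. For each class $\{j,j'\}$, scale $u_j$ and $u_{j'}$ so that $u_j(p_j)$ and $u_{j'}(p_{j'})$ agree in the fibre of $\cO_D(D)$ at the node. For $e\geq1$, the space $Q_e$ then consists of the sections in which $u_j^e$ and $u_{j'}^e$ have the same coefficient for each such class.

In particular $\dim Q_e=e\delta+1-g$, so that $H^1(D,\cO_D(eD))=0$ for $e\geq1$. Since $H^1(X,\cO_X)=0$, induction gives $H^1(X,\cO_X(eD))=0$ for all $e\geq0$. Thus $T/sT=Q$.

Now we filter $T$. Write a nonzero homogeneous element as $s^if$, where $f\in T_e$ does not vanish on $D$. Give it the weight $(e,h)$, where $h\geq 0$ is the largest order of a pole of $(f|_D)/x^e$ on $\PP^1$. This defines a multiplicative filtration. For $i\neq j$ the function $u_iu_j/x^2$ has only simple poles. Hence $\gr T$ is the subalgebra of
\[
K[s,x,u_1,\ldots,u_\delta]/(u_iu_j: i\neq j)
\]
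with basis
\begin{equation}
\label{grbasis}
s^ix^e\ \ (i,e\geq0),\qquad s^ix^eu_j^h\ \ (i\geq 0,\ e,h\geq1),\qquad s^iu_\alpha^h\ \ (i\geq0,\ h\geq1),
\end{equation}
where $u_\alpha=\sum_{j\in\alpha}u_j$.

We pass to the second Veronese subring of $\gr T$, and consider its elements
\[
y_j=xu_j,\quad a=sx,\quad a_\alpha=su_\alpha,\quad b=x^2,\quad b_\alpha=u_\alpha^2,\quad c=s^2.
\]
With $y_\alpha=\sum_{j\in\alpha}y_j$ they satisfy
\begin{align*}
bc&=a^2, & b_\alpha c&=a_\alpha^2, & aa_\alpha&=cy_\alpha,\\
ba_\alpha&=ay_\alpha, & ab_\alpha&=a_\alpha y_\alpha, & bb_\alpha&=y_\alpha^2.
\end{align*}
Moreover, the following products are zero:
\[
y_iy_j\ \ (i\neq j),\qquad y_ja_\alpha,\ y_jb_\alpha\ \ (j\notin\alpha),\qquad
a_\alpha a_\beta,\ a_\alpha b_\beta,\ b_\alpha b_\beta\ \ (\alpha\neq\beta).
\]
Take a reverse lexicographic order in which the $y_j$ are the smallest variables, followed by $a$ and the $a_\alpha$, and then by the remaining ones. In the six equations the left hand sides are the leading terms. Let $J$ be the ideal generated by these leading terms and by the vanishing products. It is generated by squarefree monomials of degree two, and its simplicial complex has the facets
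\[
\{y_j,b,a\},\quad\{y_j,a,c\},\quad\{y_j,c,a_\alpha\},\quad\{y_j,a_\alpha,b_\alpha\}\qquad(j\in\alpha).
\]

The monomials outside $J$ correspond bijectively to the elements of even degree in (\ref{grbasis}). Indeed, from $s^ix^eu_j^h$ one splits off $y_j^{\min(e,h)}$. In all cases what remains is a monomial of even degree in $s,x$ or in $s,u_\alpha$. A monomial of even degree in $s,x$ is in exactly one way a monomial in $b,a,c$ not divisible by $bc$, and likewise for $s,u_\alpha$.

So our elements generate the second Veronese subring of $\gr T$, and $J$ is the initial ideal of their ideal of relations. By \ref{lift}, the ring $\bigoplus_eT_{2e}$ is generated in degree one and has a presentation with initial ideal $J$. Since $D$ is ample, this ring is the homogeneous coordinate ring of $X$ embedded by $|2D|$.
\end{proof}

Theorem \ref{surfaces} separates the two known reasons for a degeneration to preserve local cohomology. Let $X$ be an irrational surface with $H^1(\cO_X)=H^2(\cO_X)=0$, in a sufficiently ample embedding. Its coordinate ring is Cohen-Macaulay with negative $a$-invariant, so by \cite{HS} the reverse lexicographic generic initial ideal preserves the Hilbert functions of local cohomology. Yet no embedding of $X$ has a squarefree initial ideal.

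In dimension three, rationality is no longer forced. For general quadrics $q$ and $q'$, the cubic $x_1x_2x_3+x_4q+x_5q'$ has the reverse lexicographic leading term $x_1x_2x_3$. It defines a smooth cubic threefold, which is irrational by \cite{CG}. By \ref{nef} and \ref{rational}, a threefold with a squarefree initial ideal can fail to be rationally connected only if it is not uniruled and none of its minimal models is Gorenstein. We do not know whether this occurs.

\end{document}
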